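\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks

\begin{document}

\title{Counting Self-Predicting Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Boolean function of $n$ bits is \emph{self-predicting} if the best guess of its value, given an input whose bits were flipped with probability $\delta$, is its value at that noisy input. We find the doubly exponential order of the fraction of such functions over the entire range of noise, and we locate two thresholds. A random function ceases to be self-predicting at $1/\delta=n+(\frac18+o(1))\ln n$. The number of self-predicting functions falls from $2^{(1-o(1))2^n}$ to $2^{o(2^n)}$ at $\delta\asymp n^{-1/2}$.
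\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be uniform on $\{-1,1\}^n$, and let $Y$ be the result of passing $X$ through a binary symmetric channel with crossover probability $\delta\in(0,1/2)$. Put $\rho=1-2\delta$. An observer who sees $Y$ and wishes to guess the value $f(X)$ of a Boolean function should answer with the sign of $T_\rho f(Y)=\E(f(X)\mid Y)$. Weinberger and Shayevitz \cite{WS} called $f$ \emph{$\rho$-self-predicting} (SP) when the naive answer $f(Y)$ is already optimal, that is, when
\[
f(y)\,T_\rho f(y)\ge0\qquad\text{for all }y\in\{-1,1\}^n.
\]
Let $\cN_n(\delta)$ be the number of such functions, and let $P_n(\delta)=2^{-2^n}\cN_n(\delta)$ be their fraction.

Every function is SP as long as $(1-\delta)^n\ge1/2$, so up to $\delta\approx(\ln2)/n$. The sharp threshold theorem of \cite[Theorem 7.1]{WS} states that for fixed $\alpha>1$,
\begin{equation}\label{eq:WS}
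P_n(\alpha/n)\le\exp\bigl(-2^{nE(\alpha)+o(n)}\bigr),\qquad
E(\alpha)=\min\Bigl\{\frac12,\,h\Bigl(\frac{\alpha-1}{2\alpha}\Bigr)\Bigr\},
\end{equation}
where $h$ is the binary entropy. A bound of the same form, with an exponent smaller than $1$, is given in \cite[Theorem 7.2]{WS} for fixed $\delta<\delta_{\max}\approx0.097$. No matching lower bounds are given there, and larger $\delta$ and the interval $\ln2<\alpha\le1$ are left open. We know of no later improvement.

Here we treat all noise levels. Let $q=q_n(\delta)$ be the probability that a uniformly random function violates the SP inequality at one given point. Our results are the following.
\begin{itemize}
\item The exact exponent: If $\delta n\to\alpha\in(1,\infty]$, then
\[
P_n(\delta)=\exp\bigl(-2^{nh(\frac12-\frac1{2\alpha})+o(n)}\bigr)
\]
(Theorem \ref{thm:exponent}). So the cap $1/2$ in \eqref{eq:WS} can be removed, and the resulting bound is tight. For every fixed $\delta$ the exponent is $1$.
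\item High correlation: For $1/(n+\ln n)\le\delta\ll1/(\sqrt n\ln n)$ we have the finer formula $-\ln P_n(\delta)\sim2^nq$ (Theorem \ref{thm:poisson}). The fraction passes from $1-o(1)$ to $o(1)$ at $1/\delta=n+(\frac18+o(1))\ln n$ (Theorem \ref{thm:threshold}).
\item Low correlation: For $\delta\gg n^{-1/2}$, the trivial bound $P_n(\delta)\ge2^{-2^n}$ is tight to first order in the exponent. For every fixed $\delta\in(0,1/2)$,
\[
P_n(\delta)=2^{-2^n(1-O(n^{-1/4}\ln^3n))}
\]
(Theorem \ref{thm:low}).
\item A second threshold: The rate $2^{-n}\log_2\cN_n(\delta)$ tends to $1$ if and only if $\delta\sqrt n\to0$, and to $0$ if and only if $\delta\sqrt n\to\infty$ (Corollary \ref{cor:second}).
\end{itemize}
In the range $1/\ln n\lesssim\delta\sqrt n\lesssim1$ we do not obtain the leading constant of $\ln P_n(\delta)$. There we show that $-\ln P_n(\delta)=2^nq^{1+o(1)}$ if $\delta\sqrt n\to0$, and that $-\ln P_n(\delta)\asymp2^n$ if $\delta\sqrt n\asymp1$.

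The arguments of \cite{WS} use bad events that depend on a Hamming ball, and our proof at high correlation starts from the same idea. Locality alone is not enough, because $T_\rho$ can amplify a tiny bias in a low-degree Fourier coefficient until it dominates everywhere. Each of our upper bounds therefore treats the top of the spectrum separately.

Section \ref{sec:prelim} fixes notation and collects tools. Sections \ref{sec:high} and \ref{sec:low} deal with high and low correlation, and Section \ref{sec:second} with the transition between them. Some remaining questions appear in Section \ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Definitions}
Write $V=\{-1,1\}^n$ and $N=2^n$, and let $d_H$ be the Hamming distance. Inner products and norms on $\R^V$ are Euclidean and are \emph{not} normalized. The symbol $\log$ and the function $h$ are in base $2$, while entropies of random variables and relative entropies are in nats. The letter $C$ denotes absolute constants. The noise $\delta$ may depend on $n$, and limits are taken as $n\to\infty$. Throughout,
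\[
\theta:=\frac{\delta}{1-\delta},\qquad c:=\theta\sqrt n,\qquad\ell:=\frac1{2c^2}.
\]
The matrix $K:=(1-\delta)^{-n}T_\rho$ has entries $\theta^{d_H(x,y)}$. The character $x^S=\prod_{i\in S}x_i$ is an eigenvector of $K$, with eigenvalue $\lambda_S=(1+\theta)^{n-|S|}(1-\theta)^{|S|}$. Given $f$, set
\[
\Sigma_d(y):=\sum_{x:\,d_H(x,y)=d}f(x),\qquad\xi(y):=\sum_{d\ge1}\theta^d\Sigma_d(y).
\]
Then $f$ is SP if and only if $f(y)\xi(y)\ge-1$ for all $y$. For uniformly random $f$, the variables $f(y),\Sigma_1(y),\dots,\Sigma_n(y)$ are independent and symmetric, so $q=\Pr(\xi<-1)$. We omit $y$ when only the distribution matters.

\subsection{Probabilistic and Combinatorial Tools}
We freely use the inequalities of Hoeffding, Azuma, McDiarmid and Pinsker, and the basic properties of relative entropy \cite{BLM}. If $\Sigma$ is a sum of $M$ independent uniform signs, Stirling's formula gives
\begin{equation}\label{eq:binomial}
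\Pr(\Sigma>t)=\begin{cases}
\exp\bigl(-(1+o(1))t^2/(2M)\bigr),&\sqrt M\ll t\ll M,\\[2pt]
2^{-M(1-h(\frac{1-u}2))+o(M)},&t/M\to u\in(0,1).
\end{cases}
\end{equation}
The second line remains valid as an upper bound for $u=1$. We also need four known results.

\emph{Sign patterns} \cite{WD}. Let $U\subseteq\R^V$ be a subspace of dimension at most $\gamma N$, where $\gamma\le1/2$, and fix $t\in\R$. The sets $\{y:p(y)>t\}$, $p\in U$, form a class of VC dimension at most $\gamma N$. By Sauer's lemma, there are at most $2^{Nh(\gamma)}$ of them.

\emph{Avoiding rare events.} Let $A_1,\dots,A_m$ be events of probability $p$, each determined by some members of a family of independent variables. Write $i\sim j$ if $i\ne j$ and $A_i,A_j$ share a variable. Suppose each index has at most $D$ neighbors, where $D\ge1$ and $4Dp\le1$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} and Janson's form of Suen's inequality \cite{Janson} give
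\begin{equation}\label{eq:avoid}
(1-p-4Dp^2)^m\le\Pr\Bigl(\bigcap_iA_i^c\Bigr)\le\exp\Bigl(-mp+e^{2Dp}\sum_{i\sim j}\Pr(A_i\cap A_j)\Bigr).
\end{equation}

\emph{Reverse hypercontractivity} \cite{MORSS}. Let $a$ be a uniform sign vector, and obtain $b$ by flipping its coordinates independently with probability $\tau\in(0,1/2]$. If $\mathcal A$ and $\mathcal B$ have density at least $e^{-H}$, then
\begin{equation}\label{eq:reverse}
\Pr(a\in\mathcal A,\ b\in\mathcal B)\ge e^{-H/\tau}.
\end{equation}

\emph{The Koml\'os bound.} If the columns of a real matrix $A$ have norm at most $s$, then $\|Ag\|_\infty\le36s$ for some sign vector $g$. This was recently proved, with a better constant, by Guo, Fang and Lu \cite{GFL}; a short proof is in \cite{KL}. We use it only for the lower bounds on $\cN_n(\delta)$ in Section \ref{sec:second}.

\subsection{Failure at a Single Point}
\begin{lem}\label{lem:point}
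Suppose that $c\to0$ and $\delta\ge1/(n+\ln n)$.
\begin{enumerate}
\item If $\delta n\to\infty$, then $q=e^{-(1+o(1))\ell}$. If $\delta n\to\alpha\in[1,\infty)$, then $Nq=2^{nh(\frac12-\frac1{2\alpha})+o(n)}$.
\item In all cases $e^{-(2\ln2+o(1))\ell}\le q\le e^{-(1-o(1))\ell}$. For fixed $a\in(0,1)$ we have $\Pr(\theta\Sigma_1>a)\ge e^{-(2\ln2+o(1))a^2\ell}$.
\item We have $\Pr(\xi<-1\pm2\theta^2)\sim q$. If $\delta n\to\infty$, then also $\Pr(\xi<-1-4\theta)\sim q$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\xi=\theta\Sigma_1+R$. Then $\Var R\le c^4$ and $\Var\xi\sim c^2$, so Hoeffding's inequality gives the upper bound in (2). If $\delta n\to\infty$, the bound $q\ge\frac12\Pr(\theta\Sigma_1<-1)$ and \eqref{eq:binomial} match it.

If $\delta n\to\alpha<\infty$, then $\Pr(|R|>n^{-1/4})=e^{-\omega(n)}$. Thus \eqref{eq:binomial} gives (1), apart from the lower bound when $\alpha=1$. In that case $\xi<-1$ whenever $\Sigma_1=-n$, $\Sigma_2<-2n\ln n$ and $\sum_{d\ge3}\theta^d\Sigma_d\le0$, which has probability $2^{-n-O(\ln^2n)}$. For the lower bounds in (2), pass to a subsequence on which $\delta n$ converges in $[1,\infty]$, and use (1), \eqref{eq:binomial} and $1-h(\frac{1-u}2)\le u^2$.

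For (3), take $d=2$, or take $d=1$ if $\delta n\to\infty$. Put $M=\binom nd$ and $t=3\sqrt{\ell M}$, so that $\sqrt M\ll t\ll M$. Within $[-2t,2t]$, the probabilities of consecutive values of $\Sigma_d$ have ratio $1+O(t/M)$. Comparing a value $j\in[-t,t]$ with the $\lfloor M/(2t)\rfloor$ values just below it gives $\Pr(\Sigma_d=j)\le C(t/M)\Pr(\Sigma_d<j)$. Once the other sums are fixed, an interval $[s,s+2\theta^d)$ contains at most one possible value of $\xi$. Hence, for every $s$,
\[
\Pr(\xi<s+2\theta^d)\le(1+Ct/M)\Pr(\xi<s)+2e^{-9\ell/2}.
\]
The last term is $o(q)$ by (2). Apply this with $s=-1$, $-1-2\theta^d$ and $-1-4\theta^d$.
\end{proof}

\section{Sharp Asymptotics at High Correlation}\label{sec:high}

At high correlation, the $N$ inequalities that define an SP function behave as if they were independent.

\begin{thm}\label{thm:poisson}
If $\delta\ge1/(n+\ln n)$ and $\delta\sqrt n\ln n\to0$, then
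\[
P_n(\delta)=\exp\bigl(-(1+o(1))\,2^nq\bigr).
\]
\end{thm}

Combined with the upper bounds of Sections \ref{sec:low} and \ref{sec:second}, whose proofs do not use this section, it yields two statements about the entire range $\delta<1/2$.

\begin{thm}\label{thm:exponent}
If $\delta n\to\alpha\in(1,\infty]$, then $P_n(\delta)=\exp\bigl(-2^{nh(\frac12-\frac1{2\alpha})+o(n)}\bigr)$.
\end{thm}

\begin{thm}\label{thm:threshold}
Fix $\varepsilon\in(0,1/8)$. If $1/\delta\ge n+(\frac18+\varepsilon)\ln n$, then $P_n(\delta)\to1$. If $1/\delta\le n+(\frac18-\varepsilon)\ln n$, then $P_n(\delta)\to0$.
\end{thm}

We first show that conditioning on the absence of rare local events keeps all linear forms concentrated. The proof applies, with complex weights, the $2$-tree expansion of Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ}, which builds on \cite{Alon}. Zero-free regions have been used to obtain concentration in the local lemma setting in \cite{LY}.

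\begin{lem}\label{lem:fields}
There is an absolute constant $C_0$ with the following property. Let $f$ be uniform on $\{-1,1\}^V$ and let $k\ge2$. Let $B_1,\dots,B_m$ be events that are invariant under $f\mapsto-f$ and have probability at most $p:=(C_0k)^{-10}$. Suppose each event is determined by at most $k$ of the variables $f(x)$, and each variable is used by at most $k$ events. If $G$ is the event that no $B_j$ occurs, then
\[
\E\bigl(e^{\langle w,f\rangle}\mid G\bigr)\le e\qquad\text{whenever }\|w\|\le1.
\]
\end{lem}
\begin{proof}
Identify events with their indicators. For $a\in\mathbb C^V$ put $\E_aF:=\E\bigl(F\prod_x(1+a_xf(x))\bigr)$. This functional factorizes over functions of disjoint sets of variables. Let $\Omega$ be the set of vectors $a^0+z$ with $a^0$ real, $\|a^0\|\le1$ and $\|z\|_\infty\le k^{-2}$. If $a\in\Omega$ and the event $A$ is determined by a set $I$ of variables, then by Cauchy--Schwarz
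\begin{equation}\label{eq:CS}
|\E_aA|\le\Pr(A)^{1/2}\prod_{x\in I}(1+|a_x|^2)^{1/2}\le\Pr(A)^{1/2}e^{1+|I|/k^4}.
\end{equation}
For $S\subseteq[m]$ let $Z_S:=\E_a\prod_{j\in S}(1-B_j)$, and put $\nu:=30\sqrt p$. We claim that on $\Omega$,
\begin{equation}\label{eq:ratio}
|Z_{S\cup\{j\}}-Z_S|\le\nu|Z_S|\qquad(j\notin S).
\end{equation}
We use induction on $|S|$. The induction hypothesis gives $|Z_{S'}|\le(1-\nu)^{-|S\setminus S'|}|Z_S|$ for $S'\subseteq S$.

Join two indices if their events share a variable. In this graph, balls of radius one and two have at most $k^2$ and $k^4$ vertices. Put $F(T,U):=\E_a\bigl(\prod_{i\in T}B_i\prod_{i\in U}(1-B_i)\bigr)$. We must bound $F(\{j\},S)$. Whenever $U$ contains an index at distance exactly two from $T$, take the least such index $i$ and expand
\[
F(T,U)=F(T,U\setminus\{i\})-F(T\cup\{i\},U\setminus\{i\}).
\]
Continue until no term can be expanded. Distinct final terms have distinct sets $T$. Each $T$ contains $j$, is independent in the graph, and is connected in its square. By the standard bound on connected sets, at most $(ek^4)^{t-1}$ of them have size $t$.

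In a final term, $U$ splits into a set $U_1$ of neighbors of $T$ and a set $U_3$ at distance at least three from $T$. Hence $F(T,U)=F(T,U_1)Z_{U_3}$. The first factor involves an event of probability at most $p^t$ on at most $tk^3$ variables, so its modulus is at most $(e^2\sqrt p)^t$ by \eqref{eq:CS}. All of $S\setminus U_3$ lies within distance two of $T$, so $|Z_{U_3}|\le(1-\nu)^{-tk^4}|Z_S|\le2^t|Z_S|$ for large $C_0$. Therefore
\[
|F(\{j\},S)|\le|Z_S|\sum_{t\ge1}(ek^4)^{t-1}(2e^2\sqrt p)^t\le\nu|Z_S|,
\]
which proves \eqref{eq:ratio}. In particular, no $Z_S$ vanishes on $\Omega$.

Write $Z=Z_{[m]}$. For $x\in V$, let $S(x)$ index the events that do not use $f(x)$. Then $Z_{S(x)}$ does not depend on $a_x$, and by \eqref{eq:ratio} the analytic function $\ln(Z/Z_{S(x)})$ has modulus at most $2k\nu$ on $\Omega$. Apply Cauchy's estimate in the direction of $a_x$ and in any direction $v$ with $\|v\|_\infty\le1$, both with radius $k^{-2}/2$. On the real unit ball this gives
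\[
|\partial_v\partial_{a_x}\ln Z|\le8k^5\nu\le1.
\]
So the Hessian of $\ln Z$ has absolute row sums at most $1$, and hence operator norm at most $1$. Since $Z$ is even, $Z(a)\le Z(0)e^{\|a\|^2/2}$ on the real unit ball. Finally,
\[
\E\bigl(e^{\langle w,f\rangle}\I_G\bigr)=Z(\tanh w)\prod_x\cosh w_x\le e^{\|w\|^2}\Pr(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
We split $\xi$ into a near and a far part. For the lower bound, the local lemma controls the near part, and Lemma \ref{lem:fields} shows that the far part stays negligible. For the upper bound, we fix the few Fourier coefficients through which the far part can be large. It then acts as a deterministic shift, and a shift cannot make failure less likely.

Let $r=\lceil20\log n\rceil$ and $\epsilon=n^{-3}$. Write $\xi=\xi'+Wf$, where $\xi'=\sum_{d=1}^r\theta^d\Sigma_d$ and $W$ retains the entries of $K$ at distance greater than $r$. A ball of radius $r$ has at most $k:=(n+1)^r$ points. Since $\ln^2n\ll\ell\le(\frac12+o(1))n$, Lemma \ref{lem:point} gives $k=q^{-o(1)}$ and $q\ge e^{-n}$. The rows of $W$ have squared norm at most $\sum_{d>r}c^{2d}/d!=n^{-\omega(1)}$, so $\Pr(|Wf(y)|>\epsilon)=o(q)$. By Lemma \ref{lem:point}(3),
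\begin{equation}\label{eq:near}
\Pr(\xi'<-1\pm\epsilon)\sim q,\qquad\text{and}\quad\Pr(\xi'<-1-3\theta)\sim q\ \text{ if }\delta n\to\infty.
\end{equation}

\emph{Lower bound.} Let $G$ be the event that $f(y)\xi'(y)\ge-1+\epsilon$ for all $y$. By \eqref{eq:near} and \eqref{eq:avoid} with $D=k^2$, we have $\Pr(G)\ge e^{-(1+o(1))Nq}$. Apply Lemma \ref{lem:fields} with $w=\pm n^7W(y,\cdot)$ and take a union bound:
\[
\Pr\bigl(\|Wf\|_\infty>\epsilon\mid G\bigr)\le2Ne^{1-n^4}=o(q).
\]
Every $f\in G$ with $\|Wf\|_\infty\le\epsilon$ is SP, so $P_n(\delta)\ge e^{-(1+o(1))Nq}$.

\emph{Upper bound: the far part.} The eigenvalue of $W$ on $x^S$ is the sum of the coefficients of degree greater than $r$ in
\[
\varphi(z)=(1+\theta z)^{n-|S|}(1-\theta z)^{|S|}.
\]
Call $S$ \emph{extreme} if $\theta\bigl|n-2|S|\bigr|>\ln n$. If $S$ is not extreme, the inequality $|1+u|\le e^{\operatorname{Re}u+|u|^2/2}$ gives $|\varphi|\le2n^2$ on the circle $|z|=2$. The eigenvalue then has modulus at most $2n^22^{-r}\le n^{-17}$. So $W=W_0+W_1$, where $\|W_0\|\le n^{-17}$ and $W_1$ acts only on the extreme characters.

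There are at most $2Ne^{-\ell\ln^2n}$ extreme sets, and each Fourier coefficient of a Boolean function has $N+1$ possible values. Thus $b:=W_1f$ has $e^{o(Nq)}$ possible values. If $\theta n\le\ln n$, then $b=0$.

Let $m=\lfloor Nq/n^2\rfloor$. If $|W_0f|>\epsilon$ at more than $m$ points, then $\langle W_0v,f\rangle>\epsilon(m+1)$ for some $v\in\{0,\pm1\}^V$ with $m+1$ nonzero entries. This has probability at most
\[
(2N)^{m+1}e^{-(m+1)n^{28}/2}\le e^{-n^3(m+1)}\le e^{-Nq-n^2}.
\]
For every other SP function, there is a set $Y$ of $m$ points such that none of the events
\[
B_y:=\{f(y)(\xi'(y)+b_y)<-1-\epsilon\},\qquad y\notin Y,
\]
occurs. There are $e^{o(Nq)}$ pairs $(b,Y)$. It therefore suffices to prove, uniformly over fixed pairs, that a uniform $f$ avoids these events with probability at most $e^{-(1-o(1))Nq}$.

\emph{Upper bound: the near part.} We have $\Pr(B_y)=\frac12\Pr(|\xi'+b_y|>1+\epsilon)$. We claim that this is at least some $p\sim q$ that does not depend on $y$ or $b$. If $\theta n\le\ln n$, this is \eqref{eq:near}. Otherwise, add to each $\Sigma_d$ an independent variable uniform on $[-1,1]$. This changes $\xi'$ by at most $\theta/(1-\theta)$. It also gives $\xi'$ a symmetric unimodal density, since that class is closed under convolution. For such a density, the centered interval has the most mass among intervals of a given length. Hence $\Pr(B_y)\ge\frac12\Pr(|\xi'|>1+3\theta)\sim q$, as claimed.

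Intersect each $B_y$ with an independent coin toss to obtain an event $A_y$ of probability exactly $p$. We show that
\begin{equation}\label{eq:pairs}
\Pr(A_y\cap A_{y'})\le qe^{-\ell/200}\qquad(y\ne y').
\end{equation}
If $|b_y|\ge0.16$, then by Lemma \ref{lem:point}(2),
\[
\Pr(B_y)\ge\tfrac14\Pr(\theta\Sigma_1>0.841)\ge e^{-0.99\ell}.
\]
The coin at $y$ thus succeeds with probability at most $e^{-(0.01-o(1))\ell}$. It is independent of $A_{y'}$, and \eqref{eq:pairs} follows. The case $|b_{y'}|\ge0.16$ is symmetric.

In the remaining case, $A_y\cap A_{y'}$ forces both $|\xi'(y)|$ and $|\xi'(y')|$ to exceed $0.84$. The points $y,y'$ have at most two common neighbors, so $\xi'(y)\pm\xi'(y')$ has variance $(2+o(1))c^2$. Hoeffding's inequality bounds the probability by $4e^{-(2-o(1))0.84^2\ell}\le e^{-1.41\ell}$, while $q\ge e^{-1.39\ell}$. This proves \eqref{eq:pairs}.

By \eqref{eq:avoid}, the probability that no $A_y$ with $y\notin Y$ occurs is at most
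\[
\exp\bigl(-(N-m)p+2Nk^2qe^{-\ell/200}\bigr)=e^{-(1-o(1))Nq}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
If $\delta\sqrt n\ln n\to0$, combine Theorem \ref{thm:poisson} with Lemma \ref{lem:point}(1). After passing to a subsequence, we may otherwise assume that $\delta\sqrt n\ge\ln^{-2}n$ and that $\delta\sqrt n$ converges in $[0,\infty]$. Theorems \ref{thm:low} and \ref{thm:middle} then give $-\ln P_n(\delta)\ge2^{n-o(n)}$. Constant functions are SP, so $-\ln P_n(\delta)\le N\ln2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Put $t=1/\theta-n=1/\delta-1-n$ and $R=\xi-\theta\Sigma_1$. Conditioning on $\Sigma_1=2j-n$ gives
\begin{equation}\label{eq:Nq}
Nq=\sum_{j=0}^n\binom nj\Pr(R/\theta<-t-2j).
\end{equation}
Under the first hypothesis, $\Var(R/\theta)\le\frac12+o(1)$, so the $j$th term is at most $\exp\bigl(j\ln n-(1-o(1))(t+2j)^2\bigr)$. Since $(t+2j)^2\ge8tj$, we have $j\ln n\le(t+2j)^2/(1+4\varepsilon)$ for large $n$. Hence $Nq\to0$, and a union bound gives $P_n(\delta)\to1$.

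Under the second hypothesis, we claim that $Nq\to\infty$. If $t<-3$, the term $j=1$ of \eqref{eq:Nq} is at least $n/2$. If $t\ge-3$, take $j=\lfloor\frac1{16}\ln n\rfloor$. By \eqref{eq:binomial}, this term is at least
\[
\tfrac12\binom nj\Pr\bigl(\theta\Sigma_2<-(\tfrac14-\varepsilon)\ln n\bigr)=\exp\Bigl(\bigl(\tfrac1{16}-(\tfrac14-\varepsilon)^2+o(1)\bigr)\ln^2n\Bigr)\to\infty.
\]
So $P_n(\delta)\to0$ in the range of Theorem \ref{thm:poisson}. Larger $\delta$ are covered by Theorem \ref{thm:exponent}.
\end{proof}

\section{Vanishing Rate at Low Correlation}\label{sec:low}

Once $\delta\gg n^{-1/2}$, an SP function can be described with $o(2^n)$ bits.

\begin{thm}\label{thm:low}
Let $\delta\in(0,1/2)$, and suppose that $w:=\min\{\delta\sqrt n,\,n^{1/4}\}\ge2$. Then
\[
\log\cN_n(\delta)\le C\,2^n\,\frac{\ln^3w}{w}.
\]
\end{thm}

In \cite[Section 8]{WS} it is asked how many functions are SP at all noise levels. The theorem bounds a larger family.

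\begin{cor}
At most $2^{O(2^nn^{-1/4}\ln^3n)}$ functions are $\rho$-SP for all sufficiently small $\rho>0$.
\end{cor}
\begin{proof}
The family is finite, so all its members are SP at one common $\rho\in(0,1/2)$.
\end{proof}

The proof of the theorem has two steps. We first divide the SP functions into few classes, within which the low-degree Fourier coefficients nearly agree. We then show that, within a class, almost every value of a function can be guessed from the preceding values. The second step is modeled on a consequence of Szeg\H{o}'s theorem: a stationary sequence with a spectral gap is linearly predictable (see \cite{BSW} for finitely valued sequences). The cube has no translation-invariant order, and the next lemma takes the place of stationarity.

Order $V$ lexicographically, and let $Q$ be a positive definite matrix on $V$. Completing squares, starting from the last variable, gives
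\begin{equation}\label{eq:cholesky}
\langle u,Qu\rangle=\sum_y\Pi(y)\bigl(u(y)-\psi_y(u)\bigr)^2,
\end{equation}
where $\psi_y$ is a linear form in the values $u(x)$ with $x<y$. The \emph{pivots} $\Pi(y)$ satisfy $\prod_y\Pi(y)=\det Q$ and
\begin{equation}\label{eq:pivot}
\Pi(y)=\min\{\langle v,Qv\rangle:\ v(y)=1,\ v(x)=0\text{ for all }x<y\}.
\end{equation}

\begin{lem}\label{lem:pivots}
Suppose that $Qx^S=Q_Sx^S$ for all $S$, where $Q_S>0$ and $|\ln Q_{S\cup\{i\}}-\ln Q_S|\le\kappa$ for all $S$ and $i$. Then $|\ln\Pi(y)-\ln\Pi(y')|\le\kappa^2/4$ whenever $d_H(y,y')=1$.
\end{lem}
\begin{proof}
Let $y,y'$ differ in coordinate $i$, and let $v$ attain the minimum in \eqref{eq:pivot} for $y$. Write $v=(v_0,v_1)$ for its restrictions to $\{x_i=y_i\}$ and $\{x_i=y'_i\}$, viewed as functions of the other coordinates. In this decomposition
\[
Q=\begin{pmatrix}Q^+&Q^-\\Q^-&Q^+\end{pmatrix},
\]
where $Q^\pm$ has eigenvalue $Q_S^\pm=\frac12(Q_S\pm Q_{S\cup\{i\}})$ on $x^S$, for $S\not\ni i$. The hypothesis gives $|Q_S^-|\le\tanh(\kappa/2)Q_S^+$. So for real $a,b$,
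\[
Q_S^+(a^2+b^2)+2Q_S^-ab\ge\bigl(1-\tanh^2(\kappa/2)\bigr)Q_S^+a^2.
\]
Summing over characters yields $\langle v_0,Q^+v_0\rangle\le\cosh^2(\kappa/2)\langle v,Qv\rangle$.

Flipping coordinate $i$ is an order-preserving map from one half-cube to the other. Hence $(0,v_0)$ is admissible in \eqref{eq:pivot} for $y'$, and
\[
\Pi(y')\le\langle v_0,Q^+v_0\rangle\le e^{\kappa^2/4}\Pi(y).
\]
Exchanging $y$ and $y'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
By adjusting $C$, we may assume that $w$ is large. Let $\Phi$ be the standard normal distribution function. Put $\gamma=w^{-1}\ln^2w$, define $z$ by $\Phi(-z)=\gamma$, and set $k=(n-z\sqrt n)/2$. Then $z\le\sqrt{2\ln w}$, and $\Phi(-z-1/z)/\gamma\to1/e$ as $w\to\infty$. The Berry--Esseen error for a sum of $n$ signs is $O(w^{-2})$. So for a uniform $S\subseteq[n]$,
\begin{equation}\label{eq:levels}
\Pr(|S|<k)\le2\gamma,\qquad\Pr\Bigl(|S|<k-\frac{\sqrt n}{2z}\Bigr)\ge\frac\gamma3.
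\end{equation}
Write $\rho^{-k}T_\rho=L_0+L_1$, where $L_1$ acts on the levels $|S|<k$ and $L_0$ on the others. Then $\|L_0\|\le1$, and $L_1$ has rank at most $2\gamma N$. Let $\kappa=w/\sqrt n$, and let $Q$ have eigenvalues $Q_S=e^{\kappa(k-|S|)_+}$. Since $\kappa\le\delta\le\ln(1/\rho)$, the matrix $I+L_1-Q$ is positive semidefinite.

\emph{The classes.} For an SP function $f$, record the two sets $\{L_1f>\sqrt w\}$ and $\{L_1f<-\sqrt w\}$, as well as the points of their union at which $f\ne\sgn L_1f$. At each such point the SP inequality forces $|L_0f|>\sqrt w$. As $\|L_0f\|^2\le N$, there are at most $N/w$ such points. By the sign pattern bound, the number of records is at most $2^{N(2h(2\gamma)+h(1/w))}$.

Let $f,g$ have the same record, and put $u=f-g$. Then $u$ vanishes on the two recorded sets, and $|L_1u|\le2\sqrt w$ off them. Hence
\begin{equation}\label{eq:energy}
\langle u,Qu\rangle\le\|u\|^2+\langle u,L_1u\rangle\le8\sqrt w\,N.
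\end{equation}

\emph{The size of a class.} By \eqref{eq:levels},
\[
\frac1N\sum_y\ln\Pi(y)=\frac1N\sum_S\ln Q_S\ge\kappa\cdot\frac{\sqrt n}{2z}\cdot\frac\gamma3=\frac{\ln^2w}{6z}\ge3\ln w.
\]
Since $n\kappa^4\le1$, Lemma \ref{lem:pivots} and McDiarmid's inequality show that $\Pi(y)\ge w^2$ for all but $Ne^{-32\ln^2w}$ points.

Fix $g$ in the class, and read $u=f-g$ in lexicographic order. The value $u(y)$ is either $0$ or $-2g(y)$. Guess the one nearer to $\psi_y(u)$, choosing $0$ in a tie. The set of wrong guesses determines $u$ recursively, and a wrong guess at $y$ contributes at least $\Pi(y)$ to \eqref{eq:cholesky}. By \eqref{eq:energy}, the number of wrong guesses is at most
\[
Ne^{-32\ln^2w}+8Nw^{-3/2}\le N/w.
\]
So each class has at most $2^{Nh(1/w)}$ members. Altogether,
\[
\log\cN_n(\delta)\le2N\bigl(h(2\gamma)+h(1/w)\bigr)\le CNw^{-1}\ln^3w.\qedhere
\]
\end{proof}

\section{A Second Threshold}\label{sec:second}

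It remains to treat the noise levels between those of Theorems \ref{thm:poisson} and \ref{thm:low}.

\begin{thm}\label{thm:middle}
\leavevmode
\begin{enumerate}
\item If $\delta\sqrt n\to0$ and $\delta\sqrt n\ge\ln^{-2}n$, then
\[
-\ln P_n(\delta)=2^nq^{1+o(1)}=2^n\exp\Bigl(-\frac{1+o(1)}{2\delta^2n}\Bigr).
\]
\item If $\delta\sqrt n$ stays in a compact subset of $(0,\infty)$, then there is $\varepsilon>0$ such that $\varepsilon\le2^{-n}\log\cN_n(\delta)\le1-\varepsilon$ for all large $n$.
\end{enumerate}
\end{thm}

Applying Theorems \ref{thm:poisson}, \ref{thm:threshold}, \ref{thm:low} and \ref{thm:middle} along subsequences, we obtain:

\begin{cor}\label{cor:second}
We have $\cN_n(\delta)=2^{(1-o(1))2^n}$ if and only if $\delta\sqrt n\to0$. We have $\cN_n(\delta)=2^{o(2^n)}$ if and only if $\delta\sqrt n\to\infty$.
\end{cor}

Failures may now be too frequent for the local lemma. For the upper bounds on $\cN_n(\delta)$ we use Marton's coupling method \cite{Marton}.

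\begin{lem}\label{lem:coupling}
Let $\Lambda\ge1$ and $0<\eta\le1$. Write $K=K_0+K_1$, where $K_1$ acts on the characters with $\lambda_S>\Lambda$ and $K_0$ on the others. Suppose $K_1$ has rank at most $\gamma N$, with $\gamma\le1/2$. Let $\beta=\Pr(g(y)K_0g(y)\le-\eta)$ for a uniform Boolean function $g$. Then
\[
-\ln P_n(\delta)\ge N\Bigl(\frac{\beta\eta^4}{C\Lambda^4}-h(\gamma)\Bigr).
\]
\end{lem}
\begin{proof}
Classify the SP functions by the set $\{K_1f>0\}$, and let $\mathcal F$ be a largest class. Then $H:=\ln(2^N/|\mathcal F|)\le-\ln P_n(\delta)+Nh(\gamma)$. There are signs $\sigma(y)$ such that $\sigma(y)K_1f(y)\ge0$ for all $y$ and all $f\in\mathcal F$.

Let $f$ be uniform on $\mathcal F$, and let $m_x$ be the conditional mean of $f(x)$ given the preceding values. The chain rule and Pinsker's inequality give $\E\|m\|^2\le2H$. We can generate $f$ from a uniform $g$ one point at a time. Using a fresh coin, set $f(x)=\sgn m_x$ with probability $|m_x|$, and set $f(x)=g(x)$ otherwise.

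Given all of $g$ and the earlier coins, $f(x)\ne g(x)$ has probability at most $|m_x|$. Subtracting conditional means, we may write $f-g=m'+\zeta$ with $|m'_x|\le2|m_x|$. Given $g$, the $\zeta_x$ are martingale differences with conditional variances at most $4|m_x|$.

Let $Y$ be the set of points with $g(y)=-\sigma(y)$ and $g(y)K_0g(y)\le-\eta$. The symmetry $g\mapsto-g$ gives $s:=\E|Y|=N\beta/2$. If $y\in Y$ and $f(y)=g(y)$, then $f(y)K_1f(y)\le0$. The SP inequality gives $f(y)K_0f(y)\ge0$, and so $|K_0(f-g)(y)|\ge\eta$. Therefore
\[
s\le\E\sum_{y\in Y}|m_y|+\frac2{\eta^2}\E\|K_0m'\|^2+\frac8{\eta^2}\E\sum_{y\in Y}\sum_xK_0(y,x)^2|m_x|.
\]
The matrix with entries $K_0(y,x)^2$ has row and column sums at most $\Lambda^2$, so its norm is at most $\Lambda^2$. By Cauchy--Schwarz, $s\le9\Lambda^2\eta^{-2}(\sqrt{2Hs}+2H)$. Hence $H\ge s\eta^4/(C\Lambda^4)$.
\end{proof}

For the lower bounds we count colorings of small discrepancy. The argument follows the partial coloring method of Beck and Spencer \cite{Beck,Spencer}. We use a strongly correlated pair of colorings instead of an independent pair, so that almost all signs are fixed in the first round.

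\begin{lem}\label{lem:balance}
Let $A$ be a real matrix with at most $N$ rows and at most $N$ columns. Suppose that all rows and columns have norm at most $s$, and all entries have modulus at most $s^{10}$. Then for a uniform sign vector $g$,
\[
\Pr(\|Ag\|_\infty\le1)\ge\exp\bigl(-Ne^{-(1-o(1))/(2s^2)}\bigr)\qquad\text{as }s\to0,
\]
uniformly in $N$ and $A$.
\end{lem}
\begin{proof}
In this proof $\epsilon$ stands for any quantity bounded by $e^{-(1-o(1))/(2s^2)}$; in particular, it absorbs powers of $1/s$. Put $\tau=s^8$ and $k=\lceil s^{-2}\rceil$. Let $t_1=1-\sqrt s$ and $t_2=\dots=t_k=s^3$.

Consider the following \emph{reference process}. Let $J_0$ be the set of columns. In round $j\le k$, draw a uniform sign vector $a$ on $J_{j-1}$, and flip its coordinates independently with probability $\tau$ to obtain $b$. Set $J_j=\{x:a_x\ne b_x\}$, and fix $g=a$ on $J_{j-1}\setminus J_j$. At the end, choose $g$ uniformly on $J_k$. The output $g$ is uniform.

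The \emph{modified process} differs in two ways. In round $j$, let $X_y(a)$ be the integer nearest to $(Aa)_y/(2t_j)$, where $a$ is extended by zero. Let $H_j$ be the sum over rows $y$ of the entropies of $X_y(a)$, for uniform $a$ on the current set $J_{j-1}$. Some level set $\mathcal A$ of the vector $X$ has density at least $e^{-H_j}$. We condition the pair on $a\in\mathcal A$ and $-b\in\mathcal A$. The newly fixed signs form the vector $(a+b)/2$, which then satisfies $\|A(a+b)/2\|_\infty\le t_j$. At the end, we choose the signs on $J_k$ by the Koml\'os bound. For small $s$, the output always satisfies
\[
\|Ag\|_\infty\le1-\sqrt s+ks^3+36s\le1.
\]
By data processing, it suffices to show that the modified process has relative entropy at most $N\epsilon$ with respect to the reference process.

Let $D_j$ be this relative entropy for the first $j$ rounds. Expectations below refer to the modified process. By \eqref{eq:reverse} and the chain rule, $D_j\le\tau^{-1}\sum_{i\le j}\E H_i$. If row $y$ has norm at most $v$ on $J_{j-1}$, then for uniform $a$ the mean of $|X_y(a)|$ is at most
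\[
\mu:=2\sum_{i\ge1}\exp\bigl(-(2i-1)^2t_j^2/(2v^2)\bigr).
\]
Comparison with a geometric distribution bounds its entropy by $C\mu\ln(2+1/\mu)$. In particular, $H_1\le N\epsilon$ and $D_1\le N\epsilon$.

Call a row \emph{heavy} if its squared norm on $J_1$ exceeds $3\tau s^2$. In each later round, a heavy row contributes at most $Cs^{-2}$ to $H_j$, and any other row contributes at most $\epsilon$. To count heavy rows, let $m_x$ be the conditional probability that $x\in J_1$, given the same information for the earlier columns. The chain rule and Pinsker's inequality give $\E\|m-\tau\I\|^2\le D_1$.

The matrix $B$ with entries $A_{yx}^2/s^2$ has row and column sums at most $1$, so $\|B\|\le1$. Its rows have squared norm at most $s^{18}$. At a heavy row, either $B(m-\tau\I)$ or $B(\I_{J_1}-m)$ exceeds $\tau$. By Markov's and Azuma's inequalities, the expected number of heavy rows is at most
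\[
D_1/\tau^2+Ne^{-\tau^2/(2s^{18})}\le N\epsilon.
\]
It follows that $D_k\le N\epsilon$.

The last step adds $\E|J_k|\ln2$ to the relative entropy. In the reference process, $|J_k|$ is binomial with success probability $\tau^k$. The variational formula for relative entropy gives
\[
\E|J_k|\le D_k+N\ln\bigl(1+(e-1)\tau^k\bigr)\le N\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:middle}]
In both cases $c\sim\delta\sqrt n$. The second equality in (1) is Lemma \ref{lem:point}(1).

\emph{Upper bounds on $\cN_n(\delta)$.} For $j>0$ we have $N^{-1}\sum_S\lambda_S^j\le\cosh^n(j\theta)\le e^{j^2c^2/2}$. Take $j=c^{-2}\ln\Lambda$, and suppose that $j\ge2$. Then in Lemma \ref{lem:coupling} we may take $\gamma=e^{-\ell\ln^2\Lambda}$, and $\E(K_1g(y))^2\le\Lambda^2\gamma$. By Chebyshev's inequality,
\[
\beta\ge\tfrac12\Pr(\theta\Sigma_1<-1-2\eta)-\Lambda^2\gamma/\eta^2.
\]
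In case (1), choose $\Lambda=e^2$ and $\eta=c$. Then $\gamma=e^{-4\ell}$, and $\beta\ge e^{-(1+o(1))\ell}$ by \eqref{eq:binomial}. The lemma gives $-\ln P_n(\delta)\ge Ne^{-(1+o(1))\ell}$.

In case (2), choose $\eta=1$. By the central limit theorem, $\Pr(\theta\Sigma_1<-3)$ is bounded away from zero. Since $\gamma$ decays faster than any power of $\Lambda$, a large constant $\Lambda$ gives $-\ln P_n(\delta)=\Omega(N)$.

\emph{Lower bound in case (1).} Every $f$ with $\|(K-I)f\|_\infty\le1$ is SP. Apply Lemma \ref{lem:balance} to $A=K-I$, with $s^2=(1+\theta^2)^n-1\sim c^2$. The entries are at most $c/\sqrt n\le s^{10}$, and we obtain $-\ln P_n(\delta)\le Ne^{-(1-o(1))\ell}$.

\emph{Lower bound in case (2).} We take an eigenfunction of $K$ with a large eigenvalue, and fill in its zeros. Let $M=2^m$ be a large constant, and put $b=\lfloor(n-n^{2/3})/M\rfloor$. Label $b$ coordinates by each nonzero vector of $\mathbb F_2^m$, and label the rest by zero. Let $\sigma(x)$ be the sum of the labels of the coordinates with $x_i=-1$. Under $\sigma$, each nontrivial character of $\mathbb F_2^m$ pulls back to a character of degree $d=bM/2$. So every mean-zero function of $\sigma(x)$ is an eigenfunction of $K$, with eigenvalue
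\[
\lambda=(1+\theta)^{n-2d}(1-\theta^2)^d.
\]
As $n-2d\sim n^{2/3}$, we have $\lambda\to\infty$. The same expression with $\theta^2$ in place of $\theta$ tends to $1$.

Let $p$ be a mean-zero function of $\sigma(x)$ that vanishes for two values of $\sigma$ and equals $\pm1$ otherwise. Its zero set $Z$ has $2N/M$ points. Writing $\I_Z=2/M+(\I_Z-2/M)$, we find for $y\in Z$ that
\[
\sum_{x\in Z\setminus\{y\}}\theta^{2d_H(x,y)}=\frac2M(1+\theta^2)^n+(1+o(1))\Bigl(1-\frac2M\Bigr)-1\le\frac{2e^{c^2}}M+o(1).
\]
Let $A$ consist of the columns of $K-I$ indexed by $Z$, with the rows outside $Z$ divided by $\lambda$. The rows and columns of $K$ have squared norm at most $e^{c^2}$, so the rescaled rows contribute only $o(1)$ to any row or column norm. For large $n$, Lemma \ref{lem:balance} therefore applies with $s^2=3e^{\bar c^2}/M$, where $\bar c$ is an upper bound for $c$. If $M$ is large enough, at least
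\[
2^{2N/M}\exp\bigl(-Ne^{-1/(3s^2)}\bigr)\ge2^{N/M}
\]
sign vectors $g$ on $Z$ satisfy $\|Ag\|_\infty\le1$. For each of them, $f=p+g$ is Boolean. It is SP, because $Kf=g+Ag$ on $Z$ and $Kf=\lambda(p+Ag)$ off $Z$.
\end{proof}

\section{Open Problems}\label{sec:open}

Our estimates are least precise near the second threshold.

\begin{problem}
Does Theorem \ref{thm:poisson} hold when $\delta\sqrt n\ln n\to0$ is weakened to $\delta\sqrt n\to0$? For fixed $a>0$, does $2^{-n}\log\cN_n(a/\sqrt n)$ converge, and to what limit?
\end{problem}

For fixed noise, Theorem \ref{thm:low} determines $\ln P_n(\delta)$ to first order, but not $\ln\cN_n(\delta)$. With $m=\lfloor n/2\rfloor$ and any Boolean $F$, the function
\[
x_1x_3\cdots x_{2m-1}\cdot F(x_1x_2,\,x_3x_4,\,\dots,\,x_{2m-1}x_{2m})
\]
is homogeneous of degree $m$, and so is SP at every noise level. Homogeneous Boolean functions are the locally stable functions studied in \cite{GG,Calbet}. This construction gives $\log\cN_n(\delta)\ge2^{\lfloor n/2\rfloor}$.

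\begin{problem}
Is $\log\cN_n(\delta)=2^{n-o(n)}$ for every fixed $\delta\in(0,1/2)$?
\end{problem}

\end{document}
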